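# A short proof of the analytic regularity theorem for double fibration transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzucchelli, Salo and Tzou proved that an analytic double fibration transform detects the analytic wave front set wherever the Bolker condition holds. We prove their theorem in full generality by dividing holomorphic functions by coordinates and integrating by parts. Beyond textbook properties of the analytic wave front set, the tools are the Schwarz lemma, Cauchy's inequalities and Baire's theorem. No stationary phase, analytic symbols or generalized FBI transforms are used.

## 1. Introduction

Let $\mathcal G$ and $X$ be real analytic manifolds of dimensions $N$ and $n$. Let $Z\subset\mathcal G\times X$ be a closed embedded analytic submanifold of dimension $N+d$, where $1\le d\le n-1$. Assume that the projections $\pi_{\mathcal G}:Z\to\mathcal G$ and $\pi_X:Z\to X$ are submersions. The associated *analytic double fibration transform* is

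$$
Rf(z)=\int_{G_z}\kappa(z,x)f(x)\,d\omega_{G_z}(x),\qquad G_z=\{x:(z,x)\in Z\}.
$$

Here the weight $\kappa$ and the orientation forms $\omega_{G_z}$ are analytic in $(z,x)$ and nowhere zero. Since $R$ is a pullback followed by a weighted fibre integral, it extends continuously to a map $\mathcal E'(X)\to\mathcal D'(\mathcal G)$. Closedness of $Z$ is explicit in [JR] and tacit in [MST], where it ensures that the kernel of $R$ is a distribution conormal to $Z$.

The canonical relation of $R$ is $\mathcal C=(N^*Z\setminus0)'$, that is,

$$
\mathcal C=\{(z,\zeta,x,\eta):\ (z,x)\in Z,\ \ \pi_{\mathcal G}^*\zeta=\pi_X^*\eta\neq0\text{ in }T^*_{(z,x)}Z\}.\tag{1}
$$

Let $\pi_L:\mathcal C\to T^*\mathcal G$ be the projection to $(z,\zeta)$. The *Bolker condition* holds at $\gamma=(z_0,\zeta_0,x_0,\eta_0)\in\mathcal C$ if

- **(B1)** $\pi_L^{-1}(z_0,\zeta_0)=\{\gamma\}$, and
- **(B2)** $d\pi_L$ is injective at $\gamma$.

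**Theorem** ([MST, Theorem 1.2]). *If the Bolker condition holds at $(z_0,\zeta_0,x_0,\eta_0)\in\mathcal C$, then for every $f\in\mathcal E'(X)$,*

$$
(z_0,\zeta_0)\notin \mathrm{WF}_a(Rf)\ \Longrightarrow\ (x_0,\eta_0)\notin \mathrm{WF}_a(f).
$$

The theorem for ray transforms [MST, Theorem 1.1] is a special case with $d=1$. The support theorems of [MST] follow by microlocal analytic continuation.

### Previous work

The smooth theory goes back to Guillemin and Sternberg; see [G]. Analytic results for particular transforms were proved in [BQ, SU, FSU, HZ, St].

The proof in [MST] composes $R$ with an FBI transform and evaluates the resulting kernel by analytic stationary phase. It then studies the complex critical point to show that the new phase has quadratically growing imaginary part. Finally it invokes Sjöstrand's characterization of $\mathrm{WF}_a$ by FBI transforms with general phases and elliptic analytic symbols [Sj, §6].

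Busch [Bu] extended the theorem to a larger class of Fourier integral operators. Chihara, Jathar and Railo [CJR] extended it to matrix weights. Most recently, Hitrik and Sjöstrand [HS] gave another proof, as an application of their work on overdetermined FBI transforms. I have seen only excerpts of [HS], so I do not compare with it line by line. A survey is given in [JR].

### What is new

The contribution is the proof, and in particular the Proposition in Section 3. This is a converse to the usual bound for the wave front set of a fibre integral.

We work on $Z$, where $Rf$ is a fibre integral of $\pi_X^*f$ against one particular weight. By (B2), every holomorphic weight equals this weight times a function of $z$, plus terms that become small after an integration by parts. A single recursive inequality therefore transfers exponential decay from the given weight to all weights. Choosing a Gaussian weight finishes the proof.

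Thus no integral is evaluated asymptotically, no critical point is located, and no contour is deformed. The only FBI transform used is the standard Gaussian one. No elliptic regularity theorem or parametrix is quoted.

The ingredients have classical precedents. For lines in the plane, the moments $g_k(\theta,s)=\int t^kf(t,s+\theta t)\,dt$ satisfy $\partial_sg_{k+1}=\partial_\theta g_k$. This passage from one weight to all polynomial weights underlies Strichartz's local uniqueness proof [Str] and its weighted versions [AB]. Dividing an amplitude by derivatives of the phase is a standard device for oscillatory integrals. Iteration on shrinking polydiscs is familiar from the Cauchy–Kovalevskaya theorem and from [Sj, §1]. The localization using (B1) is the same as in [MST].

## 2. Textbook facts

We use the following facts from [H]. Pairings are bilinear, and $y^2=\sum y_j^2$, also for complex $y$.

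**(W1) Gaussian characterization** [H, Theorem 9.6.3]. Let $v\in\mathcal E'(\mathbb R^\nu_y)$ and $\xi_0\ne0$. Then $(0,\xi_0)\notin\mathrm{WF}_a(v)$ if and only if there are $C,c>0$ such that

$$
\big|\big\langle v,\ e^{-\lambda(i\xi\cdot y+(y-y')^2/2)}\big\rangle\big|\le Ce^{-c\lambda}
$$

for all $\lambda\ge1$ and all real $(y',\xi)$ in some neighbourhood of $(0,\xi_0)$.

**(W2) Multiplication** [H, §8.4]. The set $\mathrm{WF}_a$ is local, and multiplication by an analytic function does not enlarge it.

**(W3) Pullback** [H, Theorem 8.5.1]. If $\pi$ is an analytic submersion, for example a change of coordinates, then $\mathrm{WF}_a(\pi^*v)=\pi^*\mathrm{WF}_a(v)$.

The cited theorem gives the inclusion $\subset$ for any analytic map that pulls no element of $\mathrm{WF}_a(v)$ back to zero. Applying it first to $\pi$ and then to local sections of $\pi$ gives equality.

**(W4) Fibre integration** [H, Theorem 8.5.4]. Let $v\in\mathcal E'(\mathbb R^N_z\times\mathbb R^d_t)$. If $(z,\zeta)\in\mathrm{WF}_a(\int v\,dt)$, then $((z,t),(\zeta,0))\in\mathrm{WF}_a(v)$ for some $t$.

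## 3. A converse to fibre integration

**Proposition.** *Let $\zeta_0\in\mathbb R^N\setminus0$. Near the origin of $\mathbb R^N_z\times\mathbb R^d_t$, let $a$ be an analytic function with $a(0)\ne0$, and let $L_1,\dots,L_d$ be analytic vector fields. Suppose that the functions $h_j=L_j(\zeta_0\cdot z)$ satisfy*

$$
h(0)=0,\qquad \det\partial_th(0)\neq0.\tag{2}
$$

*Then the origin has an open neighbourhood $W$ with the following property. If $u\in\mathcal E'(W)$ and each $L_ju$ vanishes near $\{z=0\}$, then*

$$
(0,\zeta_0)\notin\mathrm{WF}_a\Big(\int au\,dt\Big)\ \Longrightarrow\ (0,(\zeta_0,0))\notin\mathrm{WF}_a(u).
$$

**Proof.** Put

$$
\psi=i\zeta_0\cdot z+z^2/2,\qquad p_j=L_j\psi .
$$

On $\{z=0\}$ we have $p=ih$. By (2) and the inverse function theorem, $(z,p)$ are holomorphic coordinates centred at the origin of $\mathbb C^{N+d}$. Let

$$
D_s=\{|z_k|<s,\ |p_j|<s\text{ for all }k,j\}
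$$

be the polydiscs in these coordinates, and write $\|A\|_s=\sup_{D_s}|A|$.

Fix $r>0$ so small that $D_{3r}$ lies in the chart and that $a$, $1/a$ and the coefficients of the $L_j$ are holomorphic there. Let $W$ be the set of points of $D_r$ at which $(z,t)$ is real.

Let $u$ be as in the statement, put $g=\int au\,dt$, and assume $(0,\zeta_0)\notin\mathrm{WF}_a(g)$. For $\lambda\ge1$ and $A$ holomorphic on $D_r$, define

$$
I_\lambda(A)=\langle u,\ Ae^{-\lambda\psi}\rangle ,
$$

the pairing being in the real variables $(z,t)$. Below, the positive constants $C,c$ may change from line to line. They may depend on $u$ and $r$, but not on $\lambda,s,\delta$ or the holomorphic functions being estimated.

**Step 1. Three estimates.** The distribution $u$ has finite order $m$ and compact support in $D_r$. At real points, $\operatorname{Re}\psi=|z|^2/2\ge0$. Cauchy's inequalities therefore give

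$$
|I_\lambda(A)|\le C\lambda^m\|A\|_r.\tag{3}
$$

Let $L_j'=-L_j-\operatorname{div}L_j$ be the transpose of $L_j$ with respect to $dz\,dt$. Integration by parts gives

$$
\lambda I_\lambda(p_jQ)+I_\lambda(L_j'Q)=\langle L_ju,\ Qe^{-\lambda\psi}\rangle .
$$

Near the compact set $\operatorname{supp}L_ju$, the function $\operatorname{Re}\psi$ has a positive lower bound. Estimating the right side as in (3), we obtain

$$
|I_\lambda(p_jQ)|\le\lambda^{-1}|I_\lambda(L_j'Q)|+Ce^{-c\lambda}\|Q\|_r.\tag{4}
$$

Finally, for bounded holomorphic functions $B=B(z)$ on $\{\max_k|z_k|<r\}$, we claim that

$$
|I_\lambda(Ba)|\le Ce^{-c\lambda}\|B\|_r.\tag{5}
$$

Indeed, $I_\lambda(Ba)=\langle Bg,e^{-\lambda\psi}\rangle$, which decays exponentially for each fixed $B$ by (W2) and (W1). The Banach space of these functions $B$ is thus the union of the closed sets

$$
\{B:\ |I_\lambda(Ba)|\le ke^{-\lambda/k}\text{ for all }\lambda\ge1\},\qquad k=1,2,\dots
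$$

By Baire's theorem one of these sets contains a ball. Subtracting the centre and rescaling gives (5).

**Step 2. Division.** In this step functions are written in the coordinates $(z,p)$. Let $r\le s\le2r$, and let $A$ be holomorphic on $D_s$ with $\|A\|_s\le1$. Define

$$
B(z)=A(z,0)\,a(z,0)^{-1},\qquad E=A-Ba,
$$

$$
Q_j=\frac{E(z,p_1,\dots,p_j,0,\dots,0)-E(z,p_1,\dots,p_{j-1},0,\dots,0)}{p_j}.
$$

The numerator vanishes when $p_j=0$. By the Schwarz lemma in $p_j$, the function $Q_j$ is holomorphic on $D_s$ and $\|Q_j\|_s\le2\|E\|_s/s$. Since $E(z,0)=0$, the sum $\sum p_jQ_j$ telescopes to $E$. Hence

$$
A=Ba+\sum_{j=1}^dp_jQ_j,\qquad \|B\|_s\le C,\quad\|Q_j\|_s\le C.\tag{6}
$$

Each $L'_j$ is a first order operator with bounded holomorphic coefficients on $D_{2r}$. So Cauchy's inequalities give

$$
\|L_j'Q_j\|_{s-\delta}\le C/\delta\qquad\text{for }0<\delta\le s-r.\tag{7}
$$

**Step 3. Iteration.** For $r\le s\le 2r$, let

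$$
M_\lambda(s)=\sup\{|I_\lambda(A)|:\ A\text{ holomorphic on }D_s,\ \|A\|_s\le1\}.
$$

By (3), $M_\lambda(s)\le C\lambda^m$. Apply $I_\lambda$ to (6) and use (4), (5) and (7). This gives

$$
M_\lambda(s)\le\frac{K}{\lambda\delta}\,M_\lambda(s-\delta)+Ce^{-c\lambda},\qquad 0<\delta\le s-r,\tag{8}
$$

with $K>0$ independent of $\lambda$, $s$ and $\delta$.

Take $\delta=2K/\lambda$, so that the factor in (8) is $1/2$. Starting from $s=2r$, we can apply (8) a total of $J=\lfloor r\lambda/(2K)\rfloor$ times. We get

$$
M_\lambda(2r)\le 2^{-J}C\lambda^m+2Ce^{-c\lambda}.
$$

Both terms decay exponentially. Thus there are $C_0,c_0>0$ such that

$$
|I_\lambda(A)|\le C_0e^{-c_0\lambda}\|A\|_{2r}\tag{9}
$$

for all $\lambda\ge1$ and all bounded holomorphic $A$ on $D_{2r}$. In particular, $A$ may depend on $\lambda$.

**Step 4. A Gaussian weight.** For $0<\varepsilon\le1$, introduce the real linear coordinates $y=(z,\varepsilon t)$. In them the covector $\zeta_0\cdot dz$ still has components $\xi_0=(\zeta_0,0)$. For real $y',\xi$ with $|y'|\le\varepsilon$ and $|\xi-\xi_0|\le\varepsilon$, put

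$$
\begin{aligned}
S&=\psi-i\xi\cdot y-\tfrac12(y-y')^2\\
&=-\tfrac12\varepsilon^2t^2+\big(y'-i(\xi-\xi_0)\big)\cdot y-\tfrac12(y')^2 .
\end{aligned}
$$

Since $z$ and $t$ are bounded on $D_{2r}$, we have $\|S\|_{2r}\le C\varepsilon$, with $C$ independent of $\varepsilon,y',\xi$. Fix $\varepsilon$ with $C\varepsilon\le c_0/2$, and take $A=e^{\lambda S}$ in (9). Then

$$
\big|\big\langle u,\ e^{-\lambda(i\xi\cdot y+(y-y')^2/2)}\big\rangle\big|=|I_\lambda(e^{\lambda S})|\le C_0e^{-c_0\lambda/2}.
$$

The change from $(z,t)$ to $y$ has constant Jacobian. So (W1), applied in the coordinates $y$, and (W3) give $(0,(\zeta_0,0))\notin\mathrm{WF}_a(u)$. ∎

## 4. Proof of the Theorem

Fix analytic coordinates $z$ on $\mathcal G$ centred at $z_0$.

**The local form of $R$.** Let $(z_0,x_1)\in Z$. Since $\pi_{\mathcal G}$ is a submersion, $z$ extends to analytic coordinates $(z,t)$ on $Z$ centred at this point. In them $\kappa\,d\omega_{G_z}=a(z,t)\,dt$, with $a$ analytic and nonzero.

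Let $W$ be any open neighbourhood of $(z_0,x_1)$ in this chart. Since $Z$ is embedded, there are open sets $V\ni z_0$ and $U\ni x_1$ with $Z\cap(V\times U)\subset W$. Choose $\rho\in C_c^\infty(V)$ equal to $1$ near $z_0$. For $v\in\mathcal E'(U)$ we then have

$$
\rho\,Rv=\int au\,dt,\qquad u=\rho(z)\,\pi_X^*v\in\mathcal E'(W).\tag{10}
$$

The support of $u$ is compact because $Z$ is closed. The identity is the definition of $R$ when $v$ is smooth, and it extends to distributions by continuity.

**Use of (B1).** We claim that

$$
v\in\mathcal E'(X),\quad x_0\notin\operatorname{supp}v\quad\Longrightarrow\quad(z_0,\zeta_0)\notin\mathrm{WF}_a(Rv).\tag{11}
$$

By a partition of unity, we may assume that $v$ is supported in a small neighbourhood of some point $x_1$. If $(z_0,x_1)\notin Z$, then $Rv=0$ near $z_0$, because $Z$ is closed.

Otherwise (10) applies. Suppose $(z_0,\zeta_0)\in\mathrm{WF}_a(Rv)$. By (W4) and (W2), the covector $\pi_{\mathcal G}^*\zeta_0$ belongs to $\mathrm{WF}_a(\pi_X^*v)$ at some point $(z_0,x)\in Z$. By (W3), it equals $\pi_X^*\eta$ for some $(x,\eta)\in\mathrm{WF}_a(v)$. Then $x\ne x_0$, and $(z_0,\zeta_0,x,\eta)\in\mathcal C$ by (1). This contradicts (B1) and proves (11).

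**Use of (B2).** Now centre the coordinates $(z,t)$ at $(z_0,x_0)$. Since $\pi_X$ is a submersion, $Z$ also has analytic coordinates $(x,\theta)$ near this point, with $\theta\in\mathbb R^\ell$ and $\ell=N+d-n$. Put

$$
L_j=\partial/\partial\theta_j,\qquad h_j=\zeta_0\cdot L_jz,\qquad 1\le j\le\ell .
$$

In these coordinates

$$
\pi_{\mathcal G}^*\zeta=(\zeta\cdot\partial_xz)\,dx+(\zeta\cdot\partial_\theta z)\,d\theta .
$$

By (1), on $\mathcal C$ we have $\eta=\zeta\cdot\partial_xz$. Omitting $\eta$ therefore identifies $\mathcal C$ near $\gamma$ diffeomorphically with

$$
\{(z,t,\zeta):\ \zeta\ne0,\ \ \zeta\cdot L_jz=0\text{ for }1\le j\le\ell\},\tag{12}
$$

and $\pi_L$ becomes $(z,t,\zeta)\mapsto(z,\zeta)$. In particular, $h_j(0)=0$ for all $j$.

The vectors $L_jz\in\mathbb R^N$ are linearly independent, because $L_jx=0$ and $(z,x)$ is an immersion on $Z$. Hence the equations in (12) have independent differentials, as one sees by differentiating in $\zeta$. It follows that

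$$
\ker d\pi_L|_\gamma=\{(0,\dot t,0):\ \partial_th_j(0)\cdot\dot t=0\text{ for }1\le j\le\ell\}.
$$

Thus (B2) says that the $\ell\times d$ matrix $(\partial_{t_k}h_j(0))$ has rank $d$. After renumbering, $L_1,\dots,L_d$ satisfy (2).

**Conclusion.** Assume $(z_0,\zeta_0)\notin\mathrm{WF}_a(Rf)$. Take $W$ from the Proposition, and then $U,V,\rho$ as in (10) with $x_1=x_0$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $x_0$, and set

$$
u=\rho(z)\,\pi_X^*(\chi f)\in\mathcal E'(W).
$$

The fields $L_j$ annihilate pullbacks from $X$. So $L_ju=(L_j\rho)\,\pi_X^*(\chi f)$, which vanishes near $\{z=0\}$. By (10),

$$
\int au\,dt=\rho\,Rf-\rho\,R\big((1-\chi)f\big).
$$

By the hypothesis and (11), $(z_0,\zeta_0)$ is not in the analytic wave front set of this distribution.

The Proposition now shows that, at $(z_0,x_0)$, the covector $\pi_{\mathcal G}^*\zeta_0=\pi_X^*\eta_0$ is not in $\mathrm{WF}_a(u)$. Near this point $u=\pi_X^*f$. By (W3), $(x_0,\eta_0)\notin\mathrm{WF}_a(f)$. ∎

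**Remark.** Nonvanishing of the weight was used only at $(z_0,x_0)$, to define $B$ in Step 2. The same proof therefore covers $\mathbb C^q$-valued $f$ and an analytic $q\times q$ weight invertible at that point, which recovers the extension in [CJR]. Here the wave front set of a vector is the union of those of its components. One takes $A,B,E,Q_j$ to be row vectors and, in Step 4, multiplies $e^{\lambda S}$ by each standard basis vector.
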